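\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\RN}{\mathbb{R}}
\newcommand{\CN}{\mathbb{C}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\DC}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\CRHom}{R\mathcal{H}om}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Coh}{\mathrm{Coh}}
\numberwithin{equation}{section}

\begin{document}

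\title[Stable sheaves on a cubic threefold without wall-crossing]{Stable sheaves of rank four on a cubic threefold without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ma and Yang: on a smooth cubic threefold, the Gieseker moduli space with Chern character $(4,-H,-\frac56H^2,\frac16H^3)$ is a smooth irreducible eightfold, isomorphic to a Bridgeland moduli space in the Kuznetsov component. The classical Bogomolov inequality and a dimension count replace all computations of walls. We also correct their list of the sheaves in this space, which omits those that are reflexive but not locally free.
\end{abstract}

\maketitle

\section{Introduction}

A moduli space of sheaves on a threefold is often singular and reducible. On a cubic threefold, one way to show that such a space is well behaved is to identify it with a moduli space of Bridgeland stable objects in the Kuznetsov component. This is usually done by finding the walls for tilt stability. Here we treat a case of rank four by restriction to hyperplane sections instead.

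Let $X\subset\PB^4$ be a smooth complex cubic threefold with hyperplane class $H$, and write $F(t)=F\otimes\CO_X(tH)$. Its \emph{Kuznetsov component} is
$$
\Ku(X)=\{F\in\DC(X)\mid H^*(F)=H^*(F(-1))=0\}.
$$
The Serre functor $S$ of $\Ku(X)$ satisfies $S^3=[5]$ by \cite{Kuz04}. If $\ell\subset X$ is a line, then $[I_\ell]$ and $[S(I_\ell)]$ form a basis of the numerical Grothendieck group $\mathcal N(\Ku(X))$ by \cite[Proposition 2.7]{BMMS12}. Their Chern characters are $(1,0,-\frac13H^2,0)$ and $(2,-H,-\frac16H^2,\frac16H^3)$. The Gieseker and Bridgeland moduli spaces agree for these two classes by Pertusi--Yang \cite{PY22} and Feyzbakhsh--Pertusi \cite{FP23}, and for their sum by Bayer et al.\ \cite{BBF+}. Ma--Yang \cite{MY24} studied the class $2[I_\ell]+[S(I_\ell)]$, which we identify with its Chern character
$$
v:=(4,-H,-\tfrac56H^2,\tfrac16H^3).
$$
Write $\overline M_X(v)$ for the moduli space of Gieseker semistable sheaves of this class, and $M_\sigma(v)$ for that of $\sigma$-stable objects of $\Ku(X)$. Our aim is a simpler proof of their main theorem.

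\begin{thm}[{\cite[Theorem 1.1]{MY24}}]\label{main}
The scheme $\overline M_X(v)$ is non-empty, smooth and irreducible, and has dimension $8$. There is an isomorphism $\overline M_X(v)\cong M_\sigma(v)$ for every Serre-invariant stability condition $\sigma$ on $\Ku(X)$.
\end{thm}

The proof in \cite{MY24} shows that $v$ has no wall to the left of the vertical one. This takes Li's strengthened Bogomolov inequality \cite{Li19}, an enumeration of destabilizing classes of ranks $1$ to $5$, and further wall computations for three auxiliary classes of rank $\pm5$. Irreducibility is then quoted from Li--Lin--Pertusi--Zhao \cite{LLPZ24}.

We need none of these steps. The main point is that a stable sheaf $E$ of class $v$ lies in $\Ku(X)$. This amounts to the vanishing of $a=h^1(E(-1))$ and $b=h^1(E)$. Restriction to one general hyperplane gives $a\le b+3$. If $b\neq0$, letting the hyperplane vary gives $a\ge b+4$. So $b=0$, and the Euler sequence gives $a=0$. Both inequalities come from a single estimate, Lemma \ref{degree}. It is then easy to see that $E$ is $\sigma$-stable. Finally, one Chern number shows both that there are no other $\sigma$-stable objects and that the moduli space is connected.

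The tools are old. Lemma \ref{degree} uses an elementary transformation as in Bogomolov's restriction theorem \cite[\S7.3]{HL10}. Hartshorne \cite{Har80} applied the bilinear map lemma to multiplication by linear forms on cohomology. The Chern number argument is due to Mukai \cite{Muk87}; see \cite[\S4]{KLS06}, and \cite{FP23,LLPZ24} for its use in proving irreducibility on cubic threefolds. From \cite{MY24} we take the sheaves $E_\ell$ and $E_C$ below and the choice of tilting slope $-\frac13$, but we use no result of that paper.

Ma--Yang also list the sheaves in $\overline M_X(v)$ \cite[Theorem 1.2]{MY24}. Their list contains only types (1) and (2) below, whereas sheaves of type (3) exist on every $X$ (Remark \ref{missing}). We prove the following corrected statement, which is not needed for Theorem \ref{main}. Here $\DD=\CRHom(-,\CO_X)[1]$, and $\mathrm L_{\CO_X}(F)$ is the cone of the evaluation map $\RHom(\CO_X,F)\otimes\CO_X\to F$.

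\begin{thm}\label{list}
Among the coherent sheaves with Chern character $v$, the Gieseker semistable ones are exactly the following:
\begin{enumerate}
\item the vector bundles $E_C=\mathrm L_{\CO_X}(\DD(I_C(1)))[-1]$, where $C\subset X$ is a locally Cohen--Macaulay curve of degree $4$ with $h^0(\CO_C)=1$ and $p_a(C)=0$, which is smooth or non-degenerate;
\item the non-reflexive sheaves $E_\ell=\ker(\Omega_{\PB^4}(1)|_X\twoheadrightarrow\CO_\ell(-1))$, where $\ell\subset X$ is a line;
\item the reflexive, non-locally free sheaves $E_G=\ker(H^0(G)\otimes\CO_X\to G)$, where $\ell$ is a line in a hyperplane section $Y$ and $G\subset\CO_Y(H+\ell)$ is a globally generated subsheaf of colength one.
\end{enumerate}
\end{thm}

Section \ref{prelim} fixes notation and recalls the stability conditions on $\Ku(X)$. Section \ref{nonempty} exhibits a point of $\overline M_X(v)$. Theorems \ref{main} and \ref{list} are proved in Sections \ref{proof-main} and \ref{proof-list}.

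\section{Preliminaries}\label{prelim}

\subsection{Slope stability}
We have $\mathrm{Pic}(X)=\ZN H$, $H^3=3$ and $\omega_X=\CO_X(-2)$. For $F\in\DC(X)$ define numbers $r,c,e$ by
$$
r(F)=\ch_0(F),\qquad c(F)H=\ch_1(F),\qquad e(F)=H\cdot\ch_2(F),
$$
and put $\mu=c/r$. For the class $v$ we have $(r,c,e)=(4,-1,-\frac52)$. Torsion sheaves have $c\ge0$, and sheaves of dimension at most one have $e\ge0$. The Bogomolov inequality \cite[Theorem 7.3.1]{HL10} says that a slope semistable torsion-free sheaf $F$ satisfies
\begin{equation}\label{bog}
e(F)\le\tfrac32\,\mu(F)\,c(F).
\end{equation}

Let $E$ be torsion-free with $c(E)=-1$. Then slope and Gieseker stability and semistability are all equivalent to the condition that \emph{every non-zero subsheaf has $c\le-1$}. We simply call such an $E$ \emph{stable}. Its quotients of smaller rank have $c\ge0$, and its subsheaves with $c=-1$ are again stable.

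If $\ch(E)=v$, then Riemann--Roch, with $\mathrm{td}(X)=(1,H,\frac23H^2,\frac13H^3)$, gives
\begin{equation}\label{RR}
\chi(E(t))=\tfrac12t(t+1)(4t+5),\qquad\chi(E,E)=-7.
\end{equation}

Every hyperplane section $Y\subset X$ is integral and normal \cite[Proposition 3.1]{BBF+}. We write $\Gamma$ for a general hyperplane section of $Y$, which is an elliptic curve. Restrictions are denoted by subscripts. For a sheaf $A$ of rank $k$ on $Y$, put $\deg A=\deg A_\Gamma$. As a sheaf on $X$, it has
\begin{equation}\label{push}
c(A)=k,\qquad e(A)=\deg A-\tfrac32k.
\end{equation}
If $E$ is torsion-free on $X$, then $E_Y=E/E(-1)$ has degree $3c(E)$. For general $Y$ it is torsion-free \cite[Corollary 1.1.14]{HL10}.

\subsection{Two standard lemmas}

\begin{lem}\label{trivial}
Let $W$ be a vector space and $F\subset W\otimes\CO_X$ a subsheaf. Then $c(F)\le0$. If $c(F)=0$, then $F^{\vee\vee}=W'\otimes\CO_X$ for a subspace $W'\subset W$.
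\end{lem}

\begin{proof}
The map $\CO_X(c(F))=\det F\to\Lambda^{r(F)}W\otimes\CO_X$ is non-zero, so $c(F)\le0$. If $c(F)=0$, this map is constant, so the general fibre of $F$ is a fixed subspace $W'$. Then $F\subset W'\otimes\CO_X$, with quotient of codimension at least two.
\end{proof}

\begin{lem}[Bilinear map lemma]\label{hopf}
Let $V_1\otimes V_2\to V_3$ be a linear map of finite-dimensional complex vector spaces with $V_1,V_2\ne0$. If it kills no non-zero tensor $x\otimes y$, then $\dim V_3\ge\dim V_1+\dim V_2-1$.
\end{lem}

\begin{proof}
The projectivized kernel has codimension at most $\dim V_3$. It misses the Segre variety, which has dimension $\dim V_1+\dim V_2-2$.
\end{proof}

\subsection{Stability conditions on the Kuznetsov component}
All stability conditions on $\Ku(X)$ are numerical. One is \emph{Serre-invariant} if $S$ preserves its $\widetilde{\mathrm{GL}}{}^+_2(\RN)$-orbit. We recall the construction of \cite{BLMS23} at the single point $(\alpha,\beta)=(\frac16,-\frac13)$.

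Let $\mathcal B=\Coh^{-1/3}(X)$ be the tilt of $\Coh(X)$ at $\mu=-\frac13$. It is the extension closure of the torsion sheaves, the semistable sheaves with $\mu>-\frac13$, and the shifts $F[1]$ of semistable sheaves with $\mu\le-\frac13$. The central charge of tilt stability at our point is
$$
Z=-\bigl(e+c+\tfrac18r\bigr)+i\,(3c+r).
$$
On $\mathcal B$ it takes values in the union of the upper half plane and $\RN_{\le0}$. We take $\arg Z\in(0,\pi]$, with $\arg0=\pi$. Note that
\begin{equation}\label{charges}
Z(I_\ell)=\tfrac78+i,\qquad Z(S(I_\ell))=\tfrac54-i,\qquad Z(v)=3+i.
\end{equation}
Let $\mathcal F\subset\mathcal B$ consist of the objects whose non-zero subobjects all have $\arg Z\le\frac\pi2$. Let $\mathcal T\subset\mathcal B$ consist of those whose non-zero quotients all have $\arg Z>\frac\pi2$. Put $\A=\langle\mathcal F[1],\mathcal T\rangle\cap\Ku(X)$.

\begin{thm}\label{sigma}
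The pair $\sigma_0=(\A,-iZ)$ is a Serre-invariant stability condition on $\Ku(X)$. Every Serre-invariant stability condition lies in its $\widetilde{\mathrm{GL}}{}^+_2(\RN)$-orbit, and so has the same stable objects.
\end{thm}

The construction is \cite[Theorem 6.8]{BLMS23}, in the form \cite[Theorem 3.3]{PY22}. Serre invariance is \cite[Proposition 3.6, Corollary 5.5]{PY22}, and uniqueness is \cite[Theorem 3.2]{FP23}. We will use the following consequence, observed in \cite{PY22}.

\begin{lem}\label{ext}
If $F,F'$ are $\sigma_0$-stable of the same phase $\phi$, then $\Ext^j(F,F')=0$ for $j\ne0,1$.
\end{lem}

\begin{proof}
The functor $S$ preserves stability and acts on phases by an increasing function $g$ with $g(x+1)=g(x)+1$. As $g^3(\phi)=\phi+5$, we have $g(\phi)<\phi+2$. Hence $\Ext^j(F,F')^*=\Hom(F'[j],S(F))=0$ for $j\ge2$. The case $j<0$ is clear.
\end{proof}

\section{Non-emptiness of the moduli space}\label{nonempty}

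Put $V=H^0(\CO_X(1))\cong\CN^5$ and $\U=\Omega_{\PB^4}(1)|_X$, so that the Euler sequence reads
\begin{equation}\label{euler}
0\to\U\to V\otimes\CO_X\to\CO_X(1)\to0.
\end{equation}
For a line $\ell\subset X$ we have $\U_\ell\cong\CO_\ell^{\oplus3}\oplus\CO_\ell(-1)$. So there is a surjection $\U\to\CO_\ell(-1)$, unique up to a scalar. Let $E_\ell$ be its kernel.

\begin{prop}\label{example}
The sheaves $\U$ and $E_\ell$ are stable, and $\ch(E_\ell)=v$.
\end{prop}

\begin{proof}
By Lemma \ref{trivial}, a non-zero subsheaf of $\U$ with $c\ge0$ would give a section of $\U$. But $H^0(\U)=0$. So $\U$ is stable, and hence so is $E_\ell$. Finally,
$\ch(E_\ell)=(4,-H,-\frac12H^2,-\frac16H^3)-(0,0,\frac13H^2,-\frac13H^3)=v$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof-main}

\subsection{Preparatory lemmas}

\begin{lem}\label{degree}
Let $E$ be a stable sheaf with $c(E)=-1$, and let $Y$ be any hyperplane section. Every subsheaf $A\subset E_Y$ of rank $k$ with $0<k<r(E)$ satisfies
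$$
\deg A\le-\tfrac32-e(E).
$$
\end{lem}

\begin{proof}
Let $F\subset E(1)$ be the preimage of $A(1)\subset E_Y(1)$. The sequence $0\to E\to F\to A(1)\to0$ and \eqref{push} give
$$
c(F)=k-1,\qquad e(F)=e(E)+\deg A+\tfrac32k.
$$
We claim that the Harder--Narasimhan factors $F_j$ of $F$ for slope stability have slopes in $[0,1]$. The upper bound holds because $F\subset E(1)$. If $F$ is semistable, the lower bound holds because $c(F)\ge0$. Otherwise the last factor has rank less than $r(E)$. Since $F/E$ is torsion, this factor contains a quotient of $E$ of its own rank, and so it has $c\ge0$. This proves the claim. Now \eqref{bog} gives
$$
e(F)\le\tfrac32\sum\mu(F_j)c(F_j)\le\tfrac32\sum c(F_j)=\tfrac32(k-1),
$$
which is the assertion.
\end{proof}

The next bound is known in ranks $3$ and $4$ from \cite[Proposition 6.6]{BBF+} and \cite{FLZ23}. Lemma \ref{degree} gives a direct proof.

\begin{cor}\label{ch2}
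A stable sheaf $G$ with $c(G)=-1$ and $r(G)\ge3$ has $e(G)\le-\frac32$.
\end{cor}

\begin{proof}
Suppose that $e(G)>-\frac32$, and let $Y$ be general. Riemann--Roch on $Y$ gives $\chi(G_Y)=r(G)-\frac32+e(G)>0$. By Serre duality there is a non-zero map $\CO_Y\to G_Y$ or $G_Y\to\CO_Y(-1)$. The image of the first, or the kernel of the second, has degree at least $0$. This contradicts Lemma \ref{degree}.
\end{proof}

\begin{lem}\label{restrict}
Let $E$ be a stable sheaf of class $v$. Then
\begin{enumerate}
\item $h^0(E_Y)\le3$ for a general hyperplane section $Y$;
\item $\Hom(E,\CO_Y(-1))=0$ for every hyperplane section $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{degree}, subsheaves of $E_Y$ of rank $1$, $2$ or $3$ have degree at most $1$. Those of rank $4$ have degree at most $-3$. In particular $H^0(E_Y(-1))=0$. Let $A\subset E_Y$ be the subsheaf generated by the global sections. Then $A_\Gamma$ is a globally generated bundle, so $A$ has rank at most $3$ and degree $0$ or $1$. No line bundle of degree $1$ on an elliptic curve is globally generated. So $\det A_\Gamma$ has degree $0$, and $A_\Gamma$ is trivial. Since $H^0(A(-1))=0$, we get $h^0(E_Y)=h^0(A)\le h^0(A_\Gamma)\le3$.

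(2) Let $K$ be the kernel of a non-zero map $E\to\CO_Y(-1)$. The image has $c=1$ and $e\le-\frac92$ by \eqref{push}. Hence $r(K)=4$, $c(K)=-2$ and $e(K)\ge2$. By \eqref{bog}, $K$ is not slope semistable, so it has a saturated subsheaf $G$ with $\mu(G)>-\frac12$ and $r(G)\le3$. As $G\subset E$, this forces $r(G)=3$ and $c(G)=-1$, and $G$ is stable. The quotient $K/G$ is torsion-free of rank one with $c=-1$. Corollary \ref{ch2} and \eqref{bog} now give $e(K)\le-\frac32+\frac32=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{prop}\label{inKu}
Every stable sheaf $E$ of class $v$ lies in $\Ku(X)$.
\end{prop}

\begin{proof}
By stability and Serre duality, $H^0$ and $H^3$ vanish for both $E$ and $E(-1)$. So by \eqref{RR} we may put
$$
a=h^1(E(-1))=h^2(E(-1)),\qquad b=h^1(E)=h^2(E).
$$
The exact sequence $H^0(E_Y)\to H^1(E(-1))\to H^1(E)$ and Lemma \ref{restrict}(1) give $a\le b+3$.

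Consider the multiplication map
$$
V\otimes\Ext^1(E,\CO_X(-2))\longrightarrow\Ext^1(E,\CO_X(-1)).
$$
By Serre duality, the two $\Ext$ groups have dimensions $b$ and $a$ respectively. Let $0\ne x\in V$ define $Y$. The kernel of multiplication by $x$ is a quotient of $\Hom(E,\CO_Y(-1))$, which is zero by Lemma \ref{restrict}(2). If $b>0$, Lemma \ref{hopf} therefore gives $a\ge b+4$. Hence $b=0$.

Applying $\Hom(-,E)$ to \eqref{euler} now gives a surjection $\Hom(\U,E)\to H^1(E(-1))$. A non-zero map $\U\to E$ would be injective, since both sheaves are stable of the same slope. Its cokernel would have $r=c=0$ and $e=-\frac52+\frac32<0$, which is impossible. Hence $a=0$.
\end{proof}

The next argument follows the proof of \cite[Proposition 3.3]{MY24}. It works because $\Im Z(v)=1$ is the least positive value of $\Im Z$.

\begin{prop}\label{stable}
If $E$ is a stable sheaf of class $v$, then $E[1]$ is a $\sigma_0$-stable object of $\A$.
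\end{prop}

\begin{proof}
We have $E\in\mathcal B$. Put $\theta=\arg Z(E)<\frac\pi2$. A non-zero subobject $P\subset E$ in $\mathcal B$ is a sheaf, and it has positive rank because $E$ is torsion-free. So $\Im Z(P)\ge1=\Im Z(E)$. Hence $Z(E/P)\in\RN_{\le0}$ and $\arg Z(P)\le\theta$. Thus $E\in\mathcal F$, and $E[1]\in\A$ by Proposition \ref{inKu}.

Now let $Q$ be a non-zero subobject of $E[1]$ in $\A$. Its cohomology objects with respect to $\mathcal B$ are a subobject $Q^{-1}\subset E$ and an object $Q^0\in\mathcal T$. In the sum
$$
-iZ(Q)=iZ(Q^{-1})+\bigl(-iZ(Q^0)\bigr),
$$
each term is zero or has argument in $(0,\frac\pi2+\theta]$. As $-iZ(E[1])$ has argument $\frac\pi2+\theta$, the object $E[1]$ is semistable. It is stable because $v$ is primitive and, by \eqref{charges}, $Z$ is injective on $\mathcal N(\Ku(X))\otimes\RN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{sigma} we may take $\sigma=\sigma_0$. The projective scheme $\overline M_X(v)$ is non-empty by Proposition \ref{example}. At each of its points $E$ we have $\Ext^2(E,E)=0$ and $\dim\Ext^1(E,E)=8$, by Proposition \ref{stable}, Lemma \ref{ext} and \eqref{RR}. So it is smooth of dimension $8$ \cite[Corollary 4.5.2]{HL10}. Since $\chi(v\cdot[\CO_\ell(-1)])=-1$, it carries a universal sheaf $\mathcal E$ \cite[Theorem 4.6.5]{HL10}.

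Fix a connected component $M$ of $\overline M_X(v)$, and let $p,q$ be the projections of $M\times X$ to $M$ and $X$. Let $F$ be any $\sigma$-stable object of class $v$. After an even shift we may assume that $F[1]\in\A$. Consider the perfect complex
$$
K_F=Rp_*\CRHom(\mathcal E,q^*F)
$$
on $M$. Its derived fibre at $E$ is $\RHom(E,F)$, which lies in degrees $0$ and $1$ by Lemma \ref{ext}. So $K_F$ is represented by a map of vector bundles $d\colon K^0\to K^1$, and $\operatorname{rk}K^1-\operatorname{rk}K^0=7$ by \eqref{RR}. The kernel of $d$ on the fibre at $E$ is $\Hom(E,F)$. As $E$ and $F$ are stable of the same phase, it is non-zero exactly when $E\cong F$. Put
$$
\gamma(F)=\int_Mc_8(K^1-K^0).
$$
If $F$ is not one of the sheaves in $M$, then $\operatorname{coker}d$ is a bundle of rank $7$, and $\gamma(F)=0$. If $F$ is one of them, then $d$ drops rank at exactly one point. This locus has the expected codimension $8$, so $\gamma(F)>0$ by the Thom--Porteous formula \cite[Theorem 14.4]{Ful98}.

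By Grothendieck--Riemann--Roch, however, $\gamma(F)$ depends only on $\ch(F)=v\in H^*(X,\mathbb Q)$. Hence every $F$ is one of the sheaves in $M$. Together with Proposition \ref{stable}, this shows that $\overline M_X(v)=M$ is irreducible, and that the $\sigma$-stable objects of class $v$ in $\A[-1]$ are exactly the stable sheaves of class $v$.

Finally, a family of complexes whose derived fibres are sheaves is the same as a flat family of sheaves \cite[Lemma 3.31]{Huy06}. So the two moduli functors coincide, and $\overline M_X(v)\cong M_\sigma(v)$.
\end{proof}

\section{Proof of Theorem \ref{list}}\label{proof-list}

\subsection{Reflexive stable sheaves}

\begin{prop}\label{EC}
Let $C\subset X$ be a locally Cohen--Macaulay curve of degree $4$ with $h^0(\CO_C)=1$ and $p_a(C)=0$. Then $E_C$ is a stable vector bundle of class $v$.
\end{prop}

\begin{proof}
The product of a section of $\CO_C(-1)$ with any linear form is a constant with a zero, hence vanishes. So $H^0(\CO_C(-1))=0$, and duality gives $h^0(\omega_C(1))=3$ and $h^1(\omega_C(1))=0$.

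Suppose that $\omega_C(1)$ is not globally generated at a point $z$. Then all its sections lie in the kernel $N$ of some surjection $\omega_C(1)\to\CO_z$. So $H^1(N)\ne0$, and there is a non-zero map $N\to\omega_C$. On $C\setminus\{z\}$, this map is multiplication by a non-zero section $u$ of $\CO_C(-1)$. For a linear form $x$ vanishing at $z$, the composite $\omega_C\xrightarrow{x}N\to\omega_C$ is a scalar $\lambda(x)$, because $\mathrm{End}(\omega_C)=H^0(\CO_C)$. Thus $xu=\lambda(x)$. Since $u\ne0$, we have $\lambda\ne0$, and so $u$ is invertible. Then the three-dimensional space $\ker\lambda$ of linear forms vanishes on $C$, which is absurd. Hence $\omega_C(1)$ is globally generated.

The complex $\DD(I_C(1))$ has cohomology sheaves $\CO_X(-1)$ in degree $-1$ and $\omega_C(1)$ in degree $0$. So the defining triangle is $E_C\to\CO_X^{\oplus3}\to\DD(I_C(1))$, and $E_C$ is a sheaf with $H^0(E_C)=0$ fitting into
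$$
0\to\CO_X(-1)\to E_C\to\CO_X^{\oplus3}\to\omega_C(1)\to0.
$$
The derived dual of $E_C$ is an extension of $I_C(1)$ by $\CO_X^{\oplus3}$. It is a sheaf, so $E_C$ is locally free. As $\ch(I_C(1))=(1,H,-\frac56H^2,-\frac16H^3)$, we get $\ch(E_C)=v$.

Let $F\subset E_C$ have $c(F)\ge0$. By Lemma \ref{trivial}, $F\cap\CO_X(-1)=0$ and $F^{\vee\vee}\subset E_C$ is trivial. Since $H^0(E_C)=0$, we get $F=0$. So $E_C$ is stable.
\end{proof}

The following is a variant of \cite[Lemma 5.1]{BBF+}.

\begin{prop}\label{EG}
The sheaves $E_G$ of Theorem \ref{list}(3) are stable and reflexive, but not locally free.
\end{prop}

\begin{proof}
As $G$ is pure of dimension two, $E_G$ is reflexive. It has $c=-1$ and no sections, so it is stable by Lemma \ref{trivial}. At the support of $\CO_Y(H+\ell)/G$, the sheaf $G$ has depth one, hence projective dimension two on $X$. So $E_G$ is not locally free there.
\end{proof}

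\begin{rem}\label{missing}
Let $Y$ be smooth, $\ell\subset Y$ a line and $z\in Y\setminus\ell$. The system $|H+\ell|$ contracts $\ell$ and embeds the resulting quartic del Pezzo surface in $\PB^4$. So $G=I_{z/Y}(H+\ell)$ is globally generated, with $\deg G=h^0(G)=\chi(G)=4$. It follows that $\ch(G)=(0,H,\frac56H^2,-\frac16H^3)$ and $\ch(E_G)=v$.

This stable sheaf is a counterexample to \cite[Theorem 1.2]{MY24} as stated. It is lost in Case 1 of the proof there, which asserts that the cone of $E\to\CO_X^{\oplus4}$ is either of the form $\CO_Y(D)$ or not a sheaf. That theorem also requires $C$ to be line-free, meaning that $\Hom(\CO_\ell,\CO_C)=0$ for all lines $\ell$. We omit this condition because it follows from $h^0(\CO_C)=1$.
\end{rem}

\subsection{Characterization of stable sheaves}

\begin{proof}[Proof of Theorem \ref{list}]
The listed sheaves are stable by Propositions \ref{example}, \ref{EC} and \ref{EG}. Conversely, let $E$ be stable of class $v$, so that $E\in\Ku(X)$. The sheaf $T=E^{\vee\vee}/E$ has no sections, so it is zero or pure of dimension one. For general $Y$ we have $H^*(E_Y)=0$. Hence $H^0(E_Y(-t))=0$, and by induction $H^1(E(-t))=0$, for all $t\ge0$. By \eqref{RR} and Serre duality,
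$$
n:=\dim\Hom(E,\CO_X)=3+h^2(E(-2))\ge3.
$$
Any $k$ independent elements of $\Hom(E,\CO_X)$ define a map $E\to\CO_X^{\oplus k}$. If it is not injective, its image has $c\ge0$, and so has double dual $\CO_X^{\oplus k}$ by Lemma \ref{trivial}. Thus the map is injective if $k\ge4$, and surjective in codimension one if $k=3$.

\smallskip
\textbf{Case 1: $n\ge5$.} We get $E^{\vee\vee}\subset\CO_X^{\oplus5}$. By Lemma \ref{trivial} and independence, its saturation has $c=-1$, so $E^{\vee\vee}$ is saturated. The quotient is a subsheaf of $\CO_X(1)$ with five independent sections, whence $E^{\vee\vee}\cong\U$. Then $T$ is pure with $\ch(T)=(0,0,\frac13H^2,-\frac13H^3)$. So $T\cong\CO_\ell(-1)$ for a line $\ell$, and $E\cong E_\ell$.

\smallskip
\textbf{Case 2: $n=4$.} The sheaf $G=\CO_X^{\oplus4}/E^{\vee\vee}$ is pure with $c(G)=1$. So it is torsion-free of rank one on a hyperplane section $Y$. We have $h^0(G)\ge4$ and $\deg G=4-e(T)$. Its reflexive hull $\CO_Y(D)$ satisfies
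\begin{equation}\label{sections}
h^0(\CO_Y(D))\le h^0(\CO_Y(D-H))+h^0(\CO_\Gamma(D)).
\end{equation}
If $T\ne0$, then $\deg G\le3$, so $D-H$ is effective by \eqref{sections}, and $D\sim H$. Then $E^{\vee\vee}=\ker(\CO_X^{\oplus4}\to\CO_Y(1))\cong\U$, which would give $n\ge5$.

So $T=0$, and therefore $h^0(G)=\deg G=4$ and $h^1(G)=0$. If $m$ is the colength of $G\subset\CO_Y(D)$, then \eqref{sections} gives $m\le h^0(\CO_Y(D-H))$. If $m>0$, then $D\sim H+\ell$ for a line $\ell$, and $m\le h^0(\CO_Y(\ell))\le h^0(\CO_\Gamma(\ell))=1$. So $E$ is of type (3). If $m=0$, then $G$ is Cohen--Macaulay and $E$ is locally free.

\smallskip
\textbf{Case 3: $n=3$.} Here $H^2(E(-2))=0$. For general $Y$ this gives $H^1(E_Y(-1))=0$, and so $H^0(E_\Gamma)=0$. The restriction sequences now show in turn that $H^0(E_\Gamma(-t))$, $H^1(E_Y(-t))$ and $H^2(E(-t))$ vanish for all $t\ge0$. Thus $H^j(E(-t))=0$ for $j\le2$ and $t\gg0$, and $E$ is locally free by Serre duality.

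\smallskip
It remains to treat a locally free $E$, with $n\in\{3,4\}$. Choose a general map $E\to\CO_X^{\oplus3}$. It drops rank in codimension at least two, so the Hilbert--Burch theorem gives
$$
0\to\CO_X^{\oplus3}\to E^\vee\to I_C(1)\to0,
$$
where the degeneracy scheme $C$ is a locally Cohen--Macaulay curve of degree $H\cdot c_2(E)=4$. By Serre duality $H^*(I_C)=H^*(E^\vee(-1))=0$, so $h^0(\CO_C)=1$ and $p_a(C)=0$. Dualizing the sequence and using $H^*(E)=0$, we find $E\cong E_C$. Since $h^0(I_C(1))=n-3$, the curve $C$ is non-degenerate if $n=3$.

If $n=4$, we show that $C$ is smooth. In the notation of Case 2, the sections of $G$ define a morphism $f\colon Y^\circ\to\PB^3$ on the smooth locus of $Y$, and $C\cap Y^\circ$ is the preimage of a general plane. By Bertini's theorem $C$ is reduced. If $f$ has two-dimensional image, then $C$ is also irreducible, and hence smooth because $p_a(C)=0$.

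Otherwise the image of $f$ is a non-degenerate curve, of degree at least $3$. Then $C$ has at least three components, disjoint on $Y^\circ$, and they are general members of one irreducible family. So they are four lines. As $C$ is connected and $Y\setminus Y^\circ$ is finite, all lines of the family pass through one point. But four concurrent lines in a hyperplane have $p_a\ge1$, a contradiction.
\end{proof}

\begin{thebibliography}{BMMS12}

\bibitem[BBF+]{BBF+} A. Bayer, S. Beentjes, S. Feyzbakhsh, G. Hein, D. Martinelli, F. Rezaee, B. Schmidt, \emph{The desingularization of the theta divisor of a cubic threefold as a moduli space}, Geom. Topol. 28 (2024); arXiv:2011.12240.

\bibitem[BLMS23]{BLMS23} A. Bayer, M. Lahoz, E. Macr\`i, P. Stellari, \emph{Stability conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023); arXiv:1703.10839.

\bibitem[BMMS12]{BMMS12} M. Bernardara, E. Macr\`i, S. Mehrotra, P. Stellari, \emph{A categorical invariant for cubic threefolds}, Adv. Math. 229 (2012), 770--803.

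\bibitem[FLZ23]{FLZ23} S. Feyzbakhsh, Z. Liu, S. Zhang, \emph{New perspectives on categorical Torelli theorems for del Pezzo threefolds}, arXiv:2304.01321.

\bibitem[FP23]{FP23} S. Feyzbakhsh, L. Pertusi, \emph{Serre-invariant stability conditions and Ulrich bundles on cubic threefolds}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023), Article 1.

\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Har80]{Har80} R. Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. 254 (1980), 121--176.

\bibitem[Huy06]{Huy06} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[HL10]{HL10} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[KLS06]{KLS06} D. Kaledin, M. Lehn, C. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006), 591--614.

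\bibitem[Kuz04]{Kuz04} A. Kuznetsov, \emph{Derived categories of cubic and $V_{14}$ threefolds}, Proc. Steklov Inst. Math. 246 (2004), 171--194.

\bibitem[Li19]{Li19} C. Li, \emph{Stability conditions on Fano threefolds of Picard number 1}, J. Eur. Math. Soc. 21 (2019), 709--726.

\bibitem[LLPZ24]{LLPZ24} C. Li, Y. Lin, L. Pertusi, X. Zhao, \emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124.

\bibitem[MY24]{MY24} S. Ma, S. Yang, \emph{A moduli space of stable sheaves on a cubic threefold}, arXiv:2406.10104.

\bibitem[Muk87]{Muk87} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.

\bibitem[PY22]{PY22} L. Pertusi, S. Yang, \emph{Some remarks on Fano threefolds of index two and stability conditions}, Int. Math. Res. Not. (2022); arXiv:2004.02798.

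\end{thebibliography}

\end{document}
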